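\documentclass{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic,fullpage}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Greedy}{\mathrm{Greedy}}
\newcommand{\Serve}{\mathrm{Serve}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\err}{\mathrm{err}}

\title{Set Packing in Semi-streaming:\\ Local Search in One Pass on Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$k$-Set Packing}, also known as hypergraph matching, we are given sets of at most $k$ out of $n$ elements, and we look for a largest collection of disjoint sets. When the sets arrive in a stream, the Greedy algorithm finds a $1/k$ approximation with $O(n)$ words of memory. Local search reaches $2/k-\eps$, but it needs repeated access to the input. We close this gap.

In the one-pass setting, assuming that the sets arrive in uniform random order, we give a polynomial-time algorithm with expected approximation ratio $2/k-\eps$ and $O(n)$ words of memory, for all fixed $k$ and $\eps$. For \textsc{$3$-Dimensional Matching}, this raises the ratio from slightly above $1/3$ to $2/3-\eps$. For weighted sets we obtain $2/(k+1)-\eps$ with $O(n\log n)$ words. Both results follow from a general theorem that transfers guarantees of local search with swaps of bounded size to a single pass.

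On arbitrary order, we obtain the same ratios with a constant number of passes.
\end{abstract}

\section{Introduction}

{\bf Streaming.} A streaming algorithm reads its input sequentially and can remember only a small part of it. For packing problems on $n$ elements, the solution alone may occupy $\Omega(n)$ bits. The natural memory bound is therefore $O(n\,\mathrm{polylog}\,n)$, which defines the {\em semi-streaming} model~\cite{fkmsz05}.

{\bf Set packing.} We study \textsc{$k$-Set Packing}, the problem of finding a maximum matching in a hypergraph whose edges have at most $k$ vertices. The case $k=3$ contains \textsc{$3$-Dimensional Matching} and is NP-hard. Greedy accepts every edge that is disjoint from the edges accepted so far, and it achieves ratio $1/k$ in one pass. Weighted edges can be handled at almost the same ratio~\cite{rfpus25}.

Offline, the better ratios come from local search. Hurkens and Schrijver~\cite{hs89} proved that swaps of constant size give $2/k-\eps$. For weighted edges, Berman~\cite{b00} obtained $2/(k+1)$, and Thiery and Ward~\cite{tw23} improved this to $1/1.786$ for $k=3$. Linear programming, a standard tool for multi-pass streaming, helps little: the integrality gap of the usual relaxation can be as large as $k-1+1/k$~\cite{f81,cl12}. The hypergraph sparsifier of Hanguir and Stein~\cite{hs20} stops at the same value. We know of no semi-streaming algorithm with a constant number of passes that exceeds the ratio $1/(k-1+1/k)$ for $k\ge3$. This leads to the question that we answer:

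{\bf Can a semi-streaming algorithm pack sets as well as local search, and can it do so in a single pass?}

{\bf Random order of arrivals.} On adversarial order, one pass is not enough even for $k=2$, since Assadi, Jiang and Xiang~\cite{ajx26} proved that Greedy is optimal there. Konrad, Magniez and Mathieu~\cite{kmm12} were the first to beat Greedy on graphs whose edges arrive in random order. Their ratio was improved to $2/3-\eps$ by Bernstein~\cite{b20}, beyond $2/3$ by Assadi and Behnezhad~\cite{ab21}, and very recently to $1-\eps$, even with weights, by Farhadi, Hajiaghayi and Mahdavi~\cite{fhm26}. The last work is the closest to ours, and it settles the case $k=2$ of our question. We do not use it.

Much less is known for $k\ge3$. Guruganesh and Singla~\cite{gs17} extended the approach of~\cite{kmm12} to the intersection of $k$ matroids. This gives $1/k+\Omega(1/k^4)$ for \textsc{$k$-Dimensional Matching} on random order.

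{\bf Other related work.} Buchbinder, Feldman, Liu and Sarkar~\cite{bfls26} study submodular objectives under related constraints on random order. Blum et al.~\cite{bdh15} apply many disjoint Hurkens--Schrijver swaps in parallel for a stochastic version of set packing. Offline, swaps of logarithmic size give $3/(k+1)-\eps$~\cite{c13}. Polynomial-time algorithms are limited to ratio $O(1/k)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{lst25}; see also~\cite{set26}.

{\bf Our results.} We answer both parts of the question positively for local search with swaps of bounded size. If such a local search guarantees ratio $\alpha$ (Definition~\ref{def:guarantee}), then ratio $\alpha-\eps$ is achievable with a constant number of passes on any order, and with one pass on random order. We first prove this with an additive error (\textbf{Theorems~\ref{thm:multi} and~\ref{thm:one}}) and then derive the ratios of Figure~\ref{fig:results} (\textbf{Theorem~\ref{thm:final}}).

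\begin{figure}[ht]
\small\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & Memory (words) & Expected ratio\\
\hline
\multicolumn{3}{|l|}{\textbf{$1$ pass on random order, or $O(1)$ passes on any order:}}\\
unweighted, any $k$ & $O(n)$ & $2/k-\eps$\\
weighted, any $k$ & $O(n\log n)$ & $2/(k+1)-\eps$\\
weighted, $k=3$ & $O(n\log n)$ & $0.559-\eps$\\
\hline
\end{tabular}
\caption{Our algorithms for \textsc{$k$-Set Packing}. All run in polynomial time.\label{fig:results}}
\end{figure}

These results have two limitations. The hidden constants are towers of exponentials in $k$ and $1/\eps$. Also, swaps of logarithmic size are not covered, and we do not claim that $2/k$ is the best ratio possible in one pass for $k\ge3$.

{\bf Techniques.} We follow the plan of Konrad, Magniez and Mathieu~\cite{kmm12}. They take a multi-pass augmentation algorithm in which each pass runs Greedy on the edges selected by the states of their endpoints. They then replace each pass by a phase of the random order stream, relying on a lemma that Greedy does its work early. We also use their idea of collecting parts of augmentations with a Greedy algorithm that has capacities. Their simulation finds a small fraction of the augmentations. We may lose only an $\eps$ fraction, and this requires further ingredients.

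\textit{Multi-pass algorithm on any order:} We cut edges into {\em cores}, which are groups of vertices that have been seen together before. We show that almost every optimal edge is either stored or {\em replaceable}: each of its cores lies in many stored edges whose other cores are equally cheap to free and far from each other. Improving swaps of the optimum are then rebuilt from replacements, from the leaves of a tree to its root. To find replacements, we run Greedy on candidate sets of cores and repeatedly discard false candidates. This procedure does not need to know the state of any single core. Approximate {\em counts} of edges with given states suffice.

\textit{One-pass algorithm on random order:} All phases fit into the first $\eps$ fraction of the stream. Our convergence lemma says that, after a phase, only $O(n)$ of the remaining edges could still be accepted. We store them whenever they arrive. The state of the simulated algorithm now depends on edges that have not arrived yet, so we cannot compute it. We can, however, estimate the counts. We replay the computation at several moments of a short phase and extrapolate to the end of the stream.

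Several ingredients have earlier sources. Greedy on a prefix was used for sparsification in~\cite{k18}, and Bernstein~\cite{b20} stores all late edges that are still acceptable. Layered searches for augmentations appear in~\cite{m05,gkms19}. Discarding candidates of high degree is the method of graph containers~\cite{kw82}. Local statistics of bounded-degree graphs were estimated from random order streams in~\cite{mmps17}, and Chebyshev polynomials are used for a similar extrapolation in~\cite{wy19}. The reductions in Section~\ref{sec:ext} are standard~\cite{cce16,gp13}.

{\bf Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:multi} presents the multi-pass algorithm, and Section~\ref{sec:one} simulates it in one pass. Section~\ref{sec:ext} removes the additive error and the bound on the weights.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a hypergraph with $n$ vertices and $m$ edges. Every edge has between $1$ and $k$ vertices, where $k\ge2$, and parallel edges are allowed. Edge $e$ has a weight $w(e)\in\{1,\dots,W\}$. Until Section~\ref{sec:ext}, $W$ is a constant. A {\em constant} may depend on $k$, $W$, the accuracy $\eps\le1/2$ and the guarantee defined below, but not on $G$. A word of memory holds an edge or a counter.

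A {\em matching} is a set of pairwise disjoint edges, and $M^*$ denotes a matching of maximum weight. Given a matching $M$ and a family $A$ of vertex sets, $N(A)$ is the set of edges of $M$ that meet a member of $A$. {\em Distances in} a family of vertex sets refer to the graph that joins two vertices when they lie in a common member.

\begin{definition}[Local search guarantee]\label{def:guarantee}
Let $\phi$ map weights to positive integers, and write $\phi(e)=\phi(w(e))$ and $\phi(A)=\sum_{e\in A}\phi(e)$. A matching $A$ is an {\em improving swap} for $M$ if $\phi(A)>\phi(N(A))$. The triple $(\phi,\ell,\alpha)$ is a {\em guarantee} if any two matchings $M,O$, in any hypergraph as above, satisfy the following: if no subset of $O$ of size at most $\ell$ is an improving swap for $M$, then $w(M)\ge\alpha\,w(O)$.
\end{definition}

Applying a swap $A$ replaces $M$ by $(M\setminus N(A))\cup A$. We use three published guarantees.

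\begin{lemma}\label{lem:known}
The following are guarantees.
\begin{enumerate}
\item $W=1$, $\phi=1$, $\alpha=2/k-\eps$ and some $\ell=\ell(k,\eps)$ {\rm\cite{hs89}}.
\item Any $W$, $\phi(x)=x^2$, $\alpha=2/(k+1)$ and $\ell=k$ {\rm\cite{b00}}.
\item $k=3$, any $W$, $\phi(x)=x^2$, $\alpha=0.559$ and an absolute constant $\ell$ {\rm\cite{tw23}}.
\end{enumerate}
\end{lemma}

From now on we fix a guarantee $(\phi,\ell,\alpha)$, and $\Phi$ denotes the largest value of $\phi$.

\begin{definition}[Cores]
Let $\Gamma$ be a graph on $V$. A {\em core} is a nonempty set of at most $k$ vertices that induces a connected subgraph of $\Gamma$. The {\em cores of an edge} $e$ are the connected components of $\Gamma[e]$. A {\em cross pair} of $e$ consists of two vertices from different cores of $e$.
\end{definition}

Our graphs $\Gamma$ have constant maximum degree. Every vertex then lies in at most $\kappa$ cores for a constant $\kappa\ge1$, so there are at most $\kappa n$ cores.

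For random order we assume, as in~\cite{kmm12}, that $m$ is known. We give the edges independent uniform {\em arrival times} in $[0,1]$. Our algorithm only refers to a constant number of fixed times, so it can simulate this model by drawing the multinomial numbers of edges between them in advance. An edge is {\em pending} if it has not arrived yet. Given the past at time $\tau$, the pending edges have independent uniform arrival times in $(\tau,1]$.

\section{Multi-pass Algorithm on any Order}\label{sec:multi}

Subsection~\ref{sec:tree} shows that it suffices to look for swaps that are shaped like trees. Subsection~\ref{sec:serve} finds replacement edges with Greedy, and Subsection~\ref{sec:search} combines the two.

\subsection{Tree Swaps}\label{sec:tree}

Let $M$ and $O$ be matchings, and suppose that every edge of $O$ is partitioned into {\em pieces}. We write $e_P$ for the edge of $O$ that contains piece $P$. Two pieces are {\em adjacent} if some edge of $M$ meets both. A {\em bag} is a set of at most $\ell$ pieces that is connected under this relation.

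\begin{definition}[Tree swap]
A {\em tree swap} is a rooted tree whose nodes are bags. Every bag except the root has one distinguished piece, its {\em entry}. All other pieces of a bag are {\em active}. For every active piece $P$ of a bag and every other piece $P'$ of $e_P$, the bag has one child with entry $P'$, and it has no further children. There are at most $\ell$ active pieces in total. The {\em gain} of the tree swap is
\[
\sum_{\text{active }P}\phi(e_P)-\sum_{\text{bags }\beta}\phi(N(\beta)).
\]
\end{definition}

A piece may occur in several bags, and it is then counted each time.

\begin{lemma}\label{lem:tree}
If no tree swap has positive gain, then $w(M)\ge\alpha\,w(O)$.
\end{lemma}

\begin{proof}
We apply the guarantee to a random lift. Take $\nu$ disjoint copies of $V$, called layers, and put a copy of $M$ into each. For every piece $P$, pick an independent uniform permutation $\pi_P$ of the layers. For $e\in O$ and $j\le\nu$, the lifted edge $(e,j)$ has weight $w(e)$ and contains, for every piece $P$ of $e$, the copy of $P$ in layer $\pi_P(j)$. The lifted edges form a matching.

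Consider the bipartite multigraph that links every lifted edge to the layer of each of its pieces. There are at most $(|O|k^2)^t\nu^{2t}$ potential cycles of length $2t$. Each prescribes $2t$ values of the permutations, so it is present with probability at most $(\nu-2t)^{-2t}$. Hence some lift has $O(1)$ cycles of length at most $2\ell$, as $\nu\to\infty$. We delete one lifted edge from each of them.

Suppose that a set $A$ of at most $\ell$ remaining lifted edges is an improving swap for the lift of $M$. In each layer, split the pieces of $A$ into connected components under adjacency. The bipartite graph between the edges of $A$ and these components is a forest, since a cycle in it would give a short cycle in the multigraph above. In particular, every component is a bag. Different components meet different edges of the lift of $M$. So $\phi(A)-\phi(N(A))$ is a sum over the trees of the forest, and some tree contributes a positive amount. Root this tree at a bag. For each of its lifted edges, call the piece nearest to the root active, and call the others entries. Projecting to $V$ gives a tree swap of positive gain, a contradiction.

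The guarantee now gives $\nu\,w(M)\ge\alpha(\nu\,w(O)-O(1))$. Let $\nu\to\infty$. \qed
\end{proof}

\subsection{Finding Replacement Edges with Greedy}\label{sec:serve}

\subsubsection{Algorithm}
The main algorithm works in stages. During a stage, a graph $\Gamma$ and a set $U$ of stored edges are fixed, and cores refer to $\Gamma$. The stage prepares $\Gamma^+\supseteq\Gamma$ and $U^+\supseteq U$ for the next stage. It reads the stream only through Algorithm~\ref{alg:greedy}, which has a capacity $b$.

Let $x$ be a weight and let $C_1,\dots,C_r$ be sets of cores, $r\le k$. Let $B$ be a set of edges, each with an ordering of its cores. An edge $e$ is {\em admissible} for $B$ if
\begin{enumerate}
\item $e$ has weight $x$ and exactly $r$ cores,
\item no cross pair of $e$ is contained in an edge of $B$, and
\item the cores of $e$ can be ordered as $K_1(e),\dots,K_r(e)$ so that, for all $i$, we have $K_i(e)\in C_i$ and fewer than $b$ edges of $B$ have $K_i(e)$ as their $i$-th core.
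\end{enumerate}

\begin{algorithm}[H]\small
\caption{$\Greedy(x,C_1,\dots,C_r)$\label{alg:greedy}}
\begin{algorithmic}[1]
\STATE $B\gets\varnothing$
\FOR{each arriving edge $e$}
\STATE \textbf{if} $e$ is admissible for $B$ \textbf{then} add $e$ to $B$, with an ordering as in condition 3
\ENDFOR
\RETURN $B$
\end{algorithmic}
\end{algorithm}

We record some immediate properties. An edge that is not admissible never becomes admissible. Every vertex lies in at most $k\kappa b$ edges of $B$, and $|B|\le\kappa bn$. A pair of vertices is a cross pair of at most one edge of $B$. Finally, {\em two edges of $B$ with a common core $K$ intersect exactly in $K$}, by condition 2.

Given sets of cores $S_1,\dots,S_{r-1}$, we want edges whose $i$-th core is in $S_i$ for all $i<r$. Algorithm~\ref{alg:serve} accesses these sets only through estimates $\hat h_i(K)\in[0,1]$ of the counts
\[
h_i(K)=\frac1b\,\bigl|\{e\in B: K_i(e)=K\text{ and }K_j(e)\in S_j\text{ for all }j<i\}\bigr| .
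\]
We require that $\hat h_1=h_1$ and that $\hat h_i(K)=0$ for $K\notin C_i$. Let $\err$ be the sum of $|\hat h_i(K)-h_i(K)|$ over all $i$, all $K$ and all iterations of a call. In this section we simply take $\hat h_i=h_i$. Errors arise only in Section~\ref{sec:one}.

The algorithm has parameters $\eta\le1$ and $q_0$, from which we define
\[
\theta_1=\frac{\eta}{3k},\quad \theta_{i+1}=\frac{\theta_1\theta_i^2}{4\kappa^2},\quad \sigma=\frac{\theta_k}{6\kappa},\quad
q=\Bigl\lceil\frac k\sigma\max\Bigl\{2q_0,\frac{4\kappa}{\theta_1}\Bigr\}\Bigr\rceil,\quad T=1+\Bigl\lceil\frac{2k\kappa}{\theta_k}\Bigr\rceil .
\]
We assume that $b\ge q$.

\begin{algorithm}[H]\small
\caption{$\Serve(x,S_1,\dots,S_{r-1})$\label{alg:serve}}
\begin{algorithmic}[1]
\STATE $C_1,\dots,C_r\gets$ the set of all cores; $R\gets\varnothing$
\LOOP
\STATE $B\gets\Greedy(x,C_1,\dots,C_r)$ \COMMENT{one pass}
\IF{$|B|<\theta_1bn$}
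\STATE add to $\Gamma^+$ all pairs of vertices that lie in a common edge of $B$
\STATE\label{line:commit} add $B$ to $U^+$
\RETURN $R$
\ENDIF
\STATE obtain the estimates $\hat h_1,\dots,\hat h_r$
\STATE $i\gets$ the largest index with $\sum_K\hat h_i(K)\ge\theta_in$
\STATE $X\gets\{K:\hat h_i(K)\ge\theta_i/(2\kappa)\}$; $C_i\gets C_i\setminus X$
\IF{$i=r$}
\STATE color $B$ with $kb$ colors so that, for each $j$, edges with the same $j$-th core get different colors
\STATE pick $q$ of the colors uniformly at random, and add the edges with these colors to $R$
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The index $i$ exists since $\sum_K\hat h_1(K)=|B|/b$. The coloring can be found greedily.

\subsubsection{Analysis}
The bounds of the next lemma do not depend on $b$. This will allow us to choose $b$ last.

\begin{lemma}\label{lem:iter}
Index $i$ is chosen at most $2\kappa/\theta_i$ times. Hence there are at most $T$ iterations, and $R$ has maximum degree at most $Tk\kappa q$.
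\end{lemma}

\begin{proof}
The cores outside $X$ contribute at most $\theta_in/2$ to $\sum_K\hat h_i(K)$. So $|X|\ge\theta_in/2$, while $X\subseteq C_i$ and initially $|C_i|\le\kappa n$. A color class has maximum degree at most $k\kappa$. \qed
\end{proof}

We compare the algorithm with a reference matching $O$, possibly random, such that
\begin{equation}\label{eq:star}
\text{in every call, each edge of $O$ that is admissible for the last set $B$ belongs to $U^+$.}
\end{equation}
In this section $O=M^*$. It satisfies~\eqref{eq:star}, because such an edge was admissible on arrival and so lies in $B$. An edge of $O$ is {\em flexible} in a stage if, at the end of the stage, it is not in $U^+$ and has the same cores under $\Gamma^+$ as under $\Gamma$.

Suppose that a symmetric relation of {\em closeness} on $V$ is fixed before the call, and that every vertex is close to at most $\lambda$ vertices. An edge $e$ of $B$ or $R$ is {\em good} if $K_i(e)\in S_i$ for all $i<r$ and none of its cross pairs is close. A core $K$ is {\em served} if $R$ contains $q_0$ good edges that have last core $K$ and pairwise intersect exactly in $K$. The call {\em misses} a flexible edge of weight $x$ if the cores of this edge can be ordered as $K_1,\dots,K_r$ so that $K_i\in S_i$ for all $i<r$ and $K_r$ is not served.

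\begin{lemma}\label{lem:serve}
Assume~\eqref{eq:star} and
\begin{equation}\label{eq:cond}
b\ge\max\{q,\;2T\lambda/(\sigma\theta_1)\},\qquad \Exp\err\le\sigma\theta_1n/4 .
\end{equation}
Then the call misses at most $\eta n$ flexible edges in expectation.
\end{lemma}

\begin{proof}
Consider a missed edge $e$ with cores $K_1,\dots,K_r$. By~\eqref{eq:star}, $e$ is not admissible for the last $B$. None of its cross pairs lies in an edge of that $B$, since otherwise two of its cores would merge under $\Gamma^+$. So condition 3 fails, and $e$ has a core of one of the following three kinds. As $O$ is a matching, it suffices to count these cores.

\emph{(a) A core that is the $i$-th core of $b$ edges of the last $B$, for some $i$.} There are at most $k|B|/b\le k\theta_1n$ such cores.

\emph{(b) A core of $S_i$ that was removed from $C_i$, for some $i<r$.} Consider an iteration that chooses $i$, and let $\err'$ be its contribution to $\err$. By definition, $\sum_{K\in S_i}h_i(K)=\sum_Kh_{i+1}(K)$. Since index $i+1$ was not chosen,
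\[
|X\cap S_i|\le\frac{2\kappa}{\theta_i}\sum_{K\in S_i}\hat h_i(K)\le\frac{2\kappa}{\theta_i}(\theta_{i+1}n+\err').
\]
By Lemma~\ref{lem:iter} and the choice of $\theta_{i+1}$, the total is at most $(k-1)\theta_1n+\err/\sigma$.

\emph{(c) A core that was removed from $C_r$ but is not served.} When such a core $K$ is removed, $\hat h_r(K)\ge3\sigma$. Suppose first that $K$ is the last core of fewer than $\sigma b$ good edges of the current $B$. Then $\hat h_r(K)-h_r(K)\ge\sigma$, or $K$ is the last core of at least $\sigma b$ edges with a close cross pair. Each $B$ has at most $\lambda n$ edges with a close cross pair. This case thus covers at most $\err/\sigma+T\lambda n/(\sigma b)$ cores.

Otherwise, the good edges with last core $K$ have at least $\sigma b$ distinct colors. The number of them added to $R$ is hypergeometric with mean $\mu\ge\sigma q/k\ge2q_0$ and variance at most $\mu$. By Chebyshev's inequality, it is below $q_0$ with probability at most $4/\mu\le\theta_1/\kappa$. These edges intersect exactly in $K$, and every core is removed from $C_r$ at most once. So this case leaves at most $\theta_1n$ cores unserved in expectation.

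By~\eqref{eq:cond}, the expected sum of all terms is at most $(2k+1)\theta_1n\le\eta n$. \qed
\end{proof}

\subsection{Local Search with Replacement Edges}\label{sec:search}

\subsubsection{Algorithm}
Each round of Algorithm~\ref{alg:main} builds edge sets $H_0\subseteq\dots\subseteq H_\ell$ and then improves the current matching $M$ inside $H_\ell$. At {\em level} $t$, distances are measured in $H_t\cup\Gamma$. We set $\rho_t=tk\ell$, and two vertices are close if their distance is at most $2\rho_t+2$. The {\em cost} of freeing a core $K$ is
\[
c_t(K)=\min_A\;\phi\bigl(N(A\cup\{K\})\bigr)-\phi(A),
\]
where $A$ ranges over the matchings in $H_t$ that are disjoint from $K$ and whose vertices are all within distance $\rho_t$ of $K$. A minimizer is a {\em witness} for $K$.

\begin{algorithm}[H]\small
\caption{Multi-pass Set Packing\label{alg:main}}
\begin{algorithmic}[1]
\STATE $\Gamma\gets\varnothing$; $U\gets\varnothing$
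\FOR{each of $J=\lceil k/\eps\rceil$ stages}
\STATE $\Gamma^+\gets\Gamma$; $U^+\gets U$; $M\gets\varnothing$
\STATE $H\gets$ the edges of $U$ all of whose vertices have degree at most $d$ in $U$
\FOR{each of $L$ rounds}
\STATE $H_0\gets H\cup M$
\FOR{$t=0,\dots,\ell-1$}
\STATE $H_{t+1}\gets H_t$
\FOR{all weights $x$, all $r\le k$, and all possible costs $\gamma_1,\dots,\gamma_{r-1}$}
\STATE $H_{t+1}\gets H_{t+1}\cup\Serve(x,c_t^{-1}(\gamma_1),\dots,c_t^{-1}(\gamma_{r-1}))$
\ENDFOR
\ENDFOR
\STATE $Y\gets\{v: H_\ell$ contains an improving swap whose vertices are within distance $\rho_\ell$ of $v\}$
\STATE order $V$ uniformly at random
\STATE every $v\in Y$ that precedes all other vertices close to it applies its lexicographically first such swap
\ENDFOR
\STATE $\Gamma\gets\Gamma^+$; $U\gets U^+$
\ENDFOR
\RETURN the heaviest matching $M$ encountered
\end{algorithmic}
\end{algorithm}

At the start of every stage, there are constants $g$ and $D$ such that
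\begin{equation}\label{eq:inv}
\Gamma\text{ has maximum degree at most }g,\qquad\Exp\sum_v\deg_U(v)^2\le Dn .
\end{equation}
The parameters of the stage are derived from $g$ and $D$ in the following order.
\begin{enumerate}
\item $g$ determines $\kappa$, and $d=\lceil\sqrt{D/\eps}\rceil$. So $H_0$ has maximum degree at most $d+1$.
\item For $t=0,\dots,\ell$, the degree bound on $H_t$ gives a bound $\lambda_t$ on the number of vertices close to any vertex. The possible costs are the integers of absolute value at most $k\lambda_t\Phi$. For $t<\ell$, this fixes the number $a_t$ of calls at level $t$. These calls use $\eta=\eps/(\ell a_t)$ and $q_0=k\ell\lambda_t+1$. Lemma~\ref{lem:iter} then bounds the degree of $H_{t+1}$.
\item $L=\lceil\Phi\lambda_\ell/\eps\rceil$.
\item $b$ is large enough for~\eqref{eq:cond} to hold in all calls of the stage.
\end{enumerate}
A stage makes a constant number of calls, and each $B$ has constant maximum degree. So~\eqref{eq:inv} holds for the next stage with new constants.

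\subsubsection{Analysis}
Fix a stage and a round. An edge of $O$ is {\em usable} if it lies in $H$, or if it is flexible and no call of this round misses it. An edge of the first kind is a single piece. The pieces of an edge of the second kind are its cores.

\begin{lemma}\label{lem:replace}
If a tree swap made of usable edges has positive gain, then all vertices of its root bag belong to $Y$.
\end{lemma}

\begin{proof}
Give a bag at depth $j$ the level $\ell-j$. Its ancestors contain at least $j$ active pieces, so levels are nonnegative, and a bag with an active piece has level at least $1$. Let $\gain(\beta)$ be the part of the gain contributed by bag $\beta$ and its descendants. Let $Z$ be the entry of $\beta$, with $Z=\varnothing$ at the root.

We show by induction from the leaves that a bag $\beta$ of level $t$ has a matching $A\subseteq H_t$ that is disjoint from $Z$, lies within distance $\rho_t$ of every vertex of $\beta$, and satisfies
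\begin{equation}\label{eq:ind}
\phi(A)-\phi(N(A\cup\{Z\}))\ge\gain(\beta).
\end{equation}
At the root, this proves the lemma. At any other bag, it gives $c_t(Z)\le-\gain(\beta)$.

If $\beta$ has no active piece, take $A=\varnothing$. Otherwise, process its active pieces $P$ one by one. If $P$ is an edge of $H$, add it to $A$. If not, let $K_1,\dots,K_{r-1}$ be the other cores of $e_P$. They are the entries of children $\beta_1,\dots,\beta_{r-1}$, and by induction $\gamma_i:=c_{t-1}(K_i)\le-\gain(\beta_i)$. The call at level $t-1$ for $w(e_P),\gamma_1,\dots,\gamma_{r-1}$ does not miss $e_P$, so it serves $P$. Thus $H_t$ contains $q_0$ good edges $e'$ with last core $P$ whose {\em petals} $e'\setminus P$ are disjoint.

The bag and the petals chosen so far have at most $k\ell$ vertices. At level $t-1$, fewer than $q_0$ vertices are close to these. Choose an edge $e'$ whose petal contains no such vertex, and let $K'_1,\dots,K'_{r-1},P$ be its cores. Add $e'$ to $A$, together with a level $t-1$ witness $A_i$ for each $K'_i$. Note that $c_{t-1}(K'_i)=\gamma_i$.

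The balls of radius $\rho_{t-1}$ around all the chosen cores $K'_i$ are disjoint from each other and from $\beta$. For two cores of the same petal this holds because $e'$ is good, and in the other cases it holds by the choice of $e'$. Hence $A$ is a matching disjoint from $Z$. A bag has diameter less than $k\ell$ in $H_0\cup\Gamma$, so $A$ lies within distance $k\ell+\rho_{t-1}=\rho_t$ of each of its vertices. Finally, $N(A\cup\{Z\})$ is contained in the union of $N(\beta)$ and the sets $N(A_i\cup\{K'_i\})$. The left side of~\eqref{eq:ind} is therefore at least
\[
\sum_{\text{active }P\in\beta}\Bigl(\phi(e_P)-\sum_i\gamma_i\Bigr)-\phi(N(\beta))\ge\gain(\beta).
\]
\qed
\end{proof}

\begin{lemma}\label{lem:main}
Assume~\eqref{eq:star}, \eqref{eq:cond} and~\eqref{eq:inv} throughout. Then the output of Algorithm~\ref{alg:main} has expected weight at least $\alpha\Exp w(O)-4\eps Wn$.
\end{lemma}

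\begin{proof}
Call an edge of $O$ {\em unstable} in a stage if it lies in $U^+\setminus U$ or if its cores change. An edge enters $U$ at most once, and its cores merge in at most $k-1$ stages. Since $|O|\le n$, some stage has at most $kn/J\le\eps n$ unstable edges in expectation. Fix this stage.

The swaps applied in one round, together with the edges they remove, lie in disjoint balls of radius $\rho_\ell+1$. Each increases $\phi(M)$ by at least $1$. A vertex of $Y$ applies its swap with probability at least $1/\lambda_\ell$. Since $\phi(M)\le\Phi n$, the values $\Exp|Y|$ of the $L$ rounds sum to at most $\lambda_\ell\Phi n$. Fix a round with $\Exp|Y|\le\eps n$, and let $M$ be the matching at its start.

An edge of $O$ that is not usable is unstable, or lies in $U\setminus H$, or is flexible and missed by a call. By~\eqref{eq:inv}, the expected number of the second kind is at most $Dn/d^2\le\eps n$. By Lemma~\ref{lem:serve} and the choice of $\eta$, the same bound holds for the third kind. Let $O'$ consist of the usable edges that avoid $Y$. Then $\Exp w(O')\ge\Exp w(O)-4\eps Wn$. By Lemma~\ref{lem:replace}, no tree swap of $O'$ has positive gain, so Lemma~\ref{lem:tree} gives $w(M)\ge\alpha\,w(O')$. \qed
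\end{proof}

\begin{theorem}\label{thm:multi}
On any arrival order, Algorithm~\ref{alg:main} makes $O(1)$ passes, uses $O(n)$ words and polynomial time, and outputs a matching of expected weight at least $\alpha\,w(M^*)-4\eps Wn$.
\end{theorem}

\begin{proof}
There is a constant number of calls, each with at most $T$ passes. There are $O(n)$ cores, and all stored edge sets have constant maximum degree. Costs and swaps are found by exhaustive search in balls of constant size. Apply Lemma~\ref{lem:main} with $O=M^*$ and $\err=0$. \qed
\end{proof}

\section{One-pass Algorithm on Random Order}\label{sec:one}

We now replace every pass of Algorithm~\ref{alg:main} by a {\em phase}, that is, a time interval of constant length $\delta$. Subsection~\ref{sec:conv} shows that Greedy leaves few admissible edges after a phase. Subsection~\ref{sec:extra} shows how to estimate a local function of edges that are still pending. Subsection~\ref{sec:sim} gives the simulation.

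\subsection{Convergence of Greedy within a Phase}\label{sec:conv}

\begin{lemma}\label{lem:conv}
Run Algorithm~\ref{alg:greedy} on the edges of one phase. Let $U_B$ be the set of edges that are pending and admissible at the end of the phase. Conditioned on any past, every vertex $v$ satisfies $\Exp\deg_{U_B}(v)^2\le D_0$, where $D_0$ depends only on $k,\kappa,b$ and $\delta$.
\end{lemma}

\begin{proof}
Let $y(\tau)$ be the number of edges through $v$ that are pending and admissible at time $\tau$. This number never increases. Given the past, each pending edge arrives at rate $1/(1-\tau)\ge1$. So edges through $v$ join $B$ at rate at least $y(\tau)$.

Cut the phase into $u=k\kappa b+1$ equal intervals. In one of them, no edge through $v$ joins $B$. If $\deg_{U_B}(v)\ge y$, then the rate was at least $y$ throughout. For a fixed interval, the probability that the rate stays at least $y$ and yet no edge through $v$ joins is at most $e^{-y\delta/u}$. Hence $\Pr[\deg_{U_B}(v)\ge y]\le ue^{-y\delta/u}$, and the second moment is bounded. \qed
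\end{proof}

\subsection{Extrapolating to the End of the Stream}\label{sec:extra}

Condition on the past at the start $\tau$ of a phase. Let $\Lambda_0$ be a known family of vertex sets. Let $I$ be a set of pending edges whose members the algorithm recognizes and stores when they arrive. Fix a vertex set $Z$ and a radius $\bar\rho$. For $I'\subseteq I$, let $F(I')$ be the set of edges of $I'$ that meet the ball of radius $\bar\rho$ around $Z$ in $\Lambda_0\cup I'$. A function $f:2^I\to\{0,1\}$ is {\em local at $Z$} if $f(I')=f(F(I'))$ for all $I'$. We assume that the algorithm can evaluate $f$ on stored sets of edges.

\begin{lemma}\label{lem:extra}
For all $s,\delta,\xi>0$ there is a constant $C\ge1$ with the following property. If $f$ is local at $Z$, then one phase suffices to compute a value $\hat f\in[-C,C]$ that depends only on the arrival times of $F(I)$ and satisfies
\[
\bigl|\,\Exp\hat f-f(I)\cdot\mathbf 1[\,|F(I)|\le s\,]\,\bigr|\le\xi .
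\]
\end{lemma}

\begin{proof}
For $0<p\le\delta$, let $I_p$ be the set of edges of $I$ that arrive by time $\tau+p(1-\tau)$. It contains each edge of $I$ independently with probability $p$. Call $F\subseteq I$ {\em closed} if $F(F)=F$. For a closed $F$, let $\partial F$ be the number of edges of $I\setminus F$ that meet the ball around $Z$ in $\Lambda_0\cup F$.

The set $F(I_p)$ is always closed. It equals a given closed $F$ exactly when $I_p$ contains $F$ and none of those $\partial F$ edges. This has probability $p^{|F|}(1-p)^{\partial F}$. Let $f_p=f(I_p)\,p^{-|F(I_p)|}$ if $|F(I_p)|\le s$, and $f_p=0$ otherwise. Then
\[
\Exp f_p=Q(1-p),\qquad\text{where}\quad Q(x)=\sum_{F\text{ closed},\,|F|\le s}f(F)\,x^{\partial F}=:\sum_{j\ge0}Q_jx^j .
\]
The only closed set with $\partial F=0$ is $F(I)$, so $Q_0$ is the value to be estimated. All $Q_j$ are nonnegative. For $x_0=1-\delta/2$, we have $Q(x_0)=\Exp f_{\delta/2}\le(2/\delta)^s$.

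Let $\nu=\lceil(2/\delta)^{s+1}/\xi\rceil$ and $z=1-\delta/(2\nu)$. Let $\mathcal T_\nu$ be the Chebyshev polynomial of degree $\nu$, and write
\[
\Psi(y)=\mathcal T_\nu(y/z)/\mathcal T_\nu(1/z)=\sum_{i=0}^\nu\psi_iy^i .
\]
Recall that $|\mathcal T_\nu|\le1$ on $[0,1]$ and that $\mathcal T_\nu(1+u)\ge1+\nu^2u$ for $u\ge0$. So $\Psi(1)=1$, and $|\Psi|\le2/(\nu\delta)$ on $[0,z]$. The numbers $p_i=1-x_0z^i$, for $0\le i\le\nu$, lie in $[\delta/2,\delta]$. We set $\hat f=\sum_i\psi_if_{p_i}$ and obtain
\[
|\Exp\hat f-Q_0|=\Bigl|\sum_{j\ge1}Q_jx_0^j\,\Psi(z^j)\Bigr|\le\frac{2}{\nu\delta}\,Q(x_0)\le\xi .
\]
Moreover, $|\hat f|\le C:=(2/\delta)^s\sum_i|\psi_i|$. Balls only grow when edges are added, so edges outside $F(I)$ do not affect any $F(I_p)$. \qed
\end{proof}

To apply this lemma, we need most balls to be small. Call a vertex {\em $s$-heavy} in a family $\Lambda$ if the ball of radius $2\bar\rho+1$ around it has more than $s$ vertices or meets more than $s$ members of $\Lambda$.

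\begin{lemma}\label{lem:heavy}
Let $\Lambda$ be a random family of sets of size at most $k$ with $\Exp\sum_v\deg_\Lambda(v)^2\le D'n$. For every $\xi>0$ there is an $s=s(k,D',\bar\rho,\xi)$ such that the expected number of $s$-heavy vertices is at most $\xi n$.
\end{lemma}

\begin{proof}
Let $X_i$ be the set of vertices within distance $i$ of a vertex of degree more than $d_0$. Then $\Exp|X_0|\le D'n/d_0^2$. By the Cauchy--Schwarz inequality, $\Exp|X_{i+1}|\le\Exp|X_i|+k\sqrt{D'n\Exp|X_i|}$. So $\Exp|X_{2\bar\rho+1}|\le\xi n$ for a large enough constant $d_0$. No vertex outside this set is $s$-heavy for $s=d_0(1+kd_0)^{2\bar\rho+1}$. \qed
\end{proof}

\subsection{Simulating the Passes}\label{sec:sim}

\subsubsection{Algorithm}
The one-pass algorithm is obtained from Algorithm~\ref{alg:main} by four changes.

\begin{algorithm}[H]\small
\caption{One-pass Set Packing on Random Order (changes to Algorithm~\ref{alg:main})\label{alg:one}}
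\begin{algorithmic}[1]
\STATE Cut $[0,\eps]$ into $J$ equal windows, one per stage. Cut each window into equal phases, two for every possible iteration of every call of $\Serve$. The first runs $\Greedy$, and the second obtains the estimates $\hat h_i$.
\STATE In Line~\ref{line:commit} of $\Serve$, add $U_B$ to $U^+$ instead of $B$. To do so, keep the admissibility test in memory and store every later edge that passes it, marked with the stage of the test.
\STATE During the stream, do not compute $H$, $M$ or the costs. Only record $\Gamma$, the sets $R$ returned by $\Serve$, and the random orders of $V$.
\STATE After the stream, compute the matchings $M$ of all rounds from these records and the stored edges, and return the heaviest.
\end{algorithmic}
\end{algorithm}

The number of iterations in a stage is bounded independently of $b$. Hence the phase length $\delta$ is fixed before $b$. The set $U$ of a stage is {\em determined} by $G$ and the past when the stage begins, even though most of its edges are pending. So $H$, $M$, the costs and the sets $S_i$ are well defined when they are needed. The algorithm just does not know them.

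It remains to describe the estimates. For any $U'\subseteq U$, we can {\em replay} the current stage with $U'$ in place of $U$, keeping the recorded sets $R$ and the recorded orders. This produces sets $S_i(U')$, with $S_i(U)=S_i$. Let $\Lambda(U')$ consist of $U'$, $\Gamma$ and the sets $R$ returned so far in the stage.

A replay consists of a constant number of steps: selecting $H$, computing costs, and choosing and applying swaps. The result of a step at a vertex is determined by the incident edges, the ranks in the orders, and the earlier results of the vertices within constant distance in $\Lambda(U')$. Hence there is a radius $\bar\rho$, independent of $b$, with the following property. Given the records, whether $K\in S_i(U')$ is determined by the edges of $U'$ that meet the ball of radius $\bar\rho$ around $K$ in $\Lambda(U')$.

At the start of an estimation phase, let $I$ be the pending part of $U$, let $U_0=U\setminus I$, and let $\Lambda_0=\Lambda(U_0)$. For $e\in B$ and $2\le i\le r$, the function
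\[
f_{e,i}(I')=\mathbf 1\bigl[K_j(e)\in S_j(U_0\cup I')\text{ for all }j<i\bigr]
\]
is local at $Z_{e,i}=K_1(e)\cup\dots\cup K_{i-1}(e)$. We apply Lemma~\ref{lem:extra} to all these functions in the same phase. The estimate $\hat h_i(K)$ is the point of $[0,1]$ nearest to
\[
\frac1b\sum_{e\in B:\,K_i(e)=K}\hat f_{e,i}.
\]
The counts $h_1$ are read directly from $B$.

\subsubsection{Analysis}
A single value $\hat f_{e,i}$ is very noisy. However, the edges with a common core lead to different places, so the noise averages out when $b$ is large.

\begin{lemma}\label{lem:err}
Assume~\eqref{eq:inv} for the current stage. For every constant $\zeta>0$, the parameters of Lemma~\ref{lem:extra} can be chosen so that, for all large enough constants $b$, every estimation phase and every $i$ satisfy $\Exp\sum_K|\hat h_i(K)-h_i(K)|\le\zeta n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:inv} and Lemma~\ref{lem:iter}, Lemma~\ref{lem:heavy} applies to $\Lambda(U)$ with a constant $D'$ that is independent of $b$. Let $\xi=\zeta/(8k\kappa)$. Choose $s$ so that at most $\xi n$ vertices are $s$-heavy in expectation. Use Lemma~\ref{lem:extra} with parameters $ks,\delta,\xi$, and let $C$ be the resulting constant. Then choose $s'$ so that at most $\xi n/C$ vertices are $s'$-heavy in expectation. None of these constants depends on $b$.

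Rounding to $[0,1]$ does not increase the error, so we ignore it. Let $\bar f_{e,i}$ be the expectation of $\hat f_{e,i}$ given the past. Recall that $|B|\le\kappa bn$ and that a vertex lies in at most $k\kappa b$ edges of $B$.

We first bound the bias. If $e$ has no $s$-heavy vertex, then $|F(I)|\le ks$, and so $|\bar f_{e,i}-f_{e,i}(I)|\le\xi$. Otherwise this difference is at most $1+\xi$. The expected total contribution of the bias is at most $\kappa\xi n+k\kappa\xi n$.

We next bound the fluctuations $\hat f_{e,i}-\bar f_{e,i}$. Edges with an $s'$-heavy vertex contribute at most $2C\cdot k\kappa\cdot\xi n/C$ in expectation. Fix a core $K$ and consider the other edges with $K_i(e)=K$. There are at most $b$ of them, and their sets $Z_{e,i}$ are pairwise disjoint. If two of these sets are at distance more than $2\bar\rho+1$ in $\Lambda(U)$, then the two estimates depend on disjoint sets of pending edges, so they are independent given the past. Each estimate is thus correlated with at most $ks'$ of the estimates, and their sum has variance at most $bks'C^2$. Summing over all cores, we get
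\[
\Exp\sum_K|\hat h_i(K)-h_i(K)|\le4k\kappa\xi n+\kappa n\,C\sqrt{ks'/b}.
\]
This is at most $\zeta n$ for large $b$. \qed
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:one}
On uniform random order, Algorithm~\ref{alg:one} can be implemented with one pass, $O(n)$ words and polynomial time so that it outputs a matching of expected weight at least $\alpha\,w(M^*)-6\eps Wn$.
\end{theorem}

\begin{proof}
Let $O$ be the set of edges of $M^*$ that arrive after time $\eps$. Then $\Exp w(O)\ge w(M^*)-\eps Wn$. These edges are pending at the end of every phase, so~\eqref{eq:star} holds by the definition of $U_B$.

We check~\eqref{eq:cond} and~\eqref{eq:inv} stage by stage. Condition~\eqref{eq:inv} is trivial for the first stage. Given~\eqref{eq:inv}, apply Lemma~\ref{lem:err} with a $\zeta$ that is at most $\sigma\theta_1/(4kT)$ for every call of the stage. These values do not depend on $b$, so a large enough $b$ satisfies~\eqref{eq:cond}. The stage adds a constant number of graphs of constant degree to $\Gamma$, and a constant number of sets $U_B$ to $U$. By Lemma~\ref{lem:conv}, condition~\eqref{eq:inv} holds after the stage with new constants. Lemma~\ref{lem:main} now gives expected weight at least $\alpha\,w(M^*)-5\eps Wn$.

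The records, the admissibility tests and the estimates take $O(n)$ words. Let $D$ be the constant of~\eqref{eq:inv} after the last stage. At most $Dn$ edges pass a test in expectation. If more than $Dn/\eps$ edges do, we stop and return the empty matching. This has probability at most $\eps$ and costs at most $\eps Wn$ in expectation. The algorithm performs a constant number of replays, each in polynomial time and $O(n)$ words. \qed
\end{proof}

\section{Extension to Relative Error and Large Weights}\label{sec:ext}

Theorems~\ref{thm:multi} and~\ref{thm:one} hold for every $n$, and their error is an arbitrarily small constant times $n$. The next two reductions run several copies of the algorithms in parallel. They apply to both settings, since a substream selected independently of the order is again in random order.

\begin{lemma}\label{lem:hash}
For constant $W$, expected ratio $\alpha-2\eps$ is achievable with $O(n)$ words.
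\end{lemma}

\begin{proof}
For every power of two $n'\le2k^2n/\eps$, map $V$ to $n'$ vertices by a pairwise independent hash function. Run the algorithm on the images of the edges with additive error $\eps^2n'/(2k^2)$, and store each edge along with its image. Disjoint images come from disjoint edges. Return the heaviest matching found. The total memory is $O(\sum n')=O(n)$.

Consider the copy with $k^2|M^*|/\eps\le n'<2k^2|M^*|/\eps$. The image of an edge of $M^*$ meets the image of another one with probability at most $k^2|M^*|/n'\le\eps$. So the hashed instance has a matching of expected weight at least $(1-\eps)w(M^*)$. The additive error is at most $\eps|M^*|\le\eps\,w(M^*)$. \qed
\end{proof}

\begin{lemma}\label{lem:weights}
Suppose that ratio $\alpha$ has a guarantee for every $W$. Then, for integer weights bounded by a polynomial in $n$, expected ratio $\alpha-O(\eps)$ is achievable with $O(n\log n)$ words.
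\end{lemma}

\begin{proof}
Let $\mu=\lceil k/\eps\rceil$ and $u=\lceil1/\eps\rceil$. The class of an edge $e$ is $\lfloor\log_\mu w(e)\rfloor$. Discard all classes with one uniformly random residue modulo $u$. In expectation, this removes at most an $\eps$ fraction of $w(M^*)$. The remaining classes form $O(\log n)$ groups of consecutive classes. In a group whose lowest class is $j$, replace $w(e)$ by $\lfloor w(e)/(\eps\mu^j)\rfloor$. The new weights are at most $\mu^u/\eps$, and the rounding loses at most an $\eps$ fraction. Apply Lemma~\ref{lem:hash} to every group.

Merge the resulting matchings greedily, starting with the heaviest group. An accepted edge $e$ blocks at most $k$ edges from the $i$-th group below its own. Each of them has weight at most $\mu^{-i}w(e)$, because a discarded class separates consecutive groups. So $e$ blocks weight at most $2\eps\,w(e)$, and merging loses a factor of at most $1+2\eps$. \qed
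\end{proof}

\begin{theorem}\label{thm:final}
Fix $k\ge2$ and $\eps>0$. The following expected approximation ratios for \textsc{$k$-Set Packing} are achievable in polynomial time, both with one pass on uniform random order and with $O(1)$ passes on any order:
\begin{enumerate}
\item $2/k-\eps$ without weights, using $O(n)$ words;
\item $2/(k+1)-\eps$ with polynomially bounded integer weights, using $O(n\log n)$ words;
\item $0.559-\eps$ with such weights and $k=3$, using $O(n\log n)$ words.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the guarantees of Lemma~\ref{lem:known} in Theorems~\ref{thm:multi} and~\ref{thm:one}. Apply Lemma~\ref{lem:hash} in the first case and Lemma~\ref{lem:weights} in the other two, and rescale $\eps$. \qed
\end{proof}

\end{document}
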